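\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cov}{\textsc{Cover}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tw}{\mathbf{tw}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WR}{WR}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ball}{\mathsf{Ball}}
\DeclareMathOperator{\Split}{\mathsf{Split}}
\DeclareMathOperator{\Solve}{\mathsf{Solve}}
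\DeclareMathOperator{\Trim}{\mathsf{Trim}}

\title{Kicking cliques at the cost of a separator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $K_r$-\cov{} problem asks whether a graph can be made $K_r$-free by deleting at most $k$ vertices.

We solve it in time $2^{k^{\alpha}\log^{O(1)}k}+n^{O(1)}$ on every hereditary class whose $n$-vertex graphs with clique number $\omega$ have treewidth $O(\omega^\gamma n^\alpha)$, where $\alpha<1$. The algorithm also handles weights, any finite family of forbidden subgraphs, and any finite family of forbidden induced subgraphs that contains a complete graph. In particular it runs in time
\begin{itemize}
\item $2^{O(\sqrt{k}\log^{10}k)}+n^{O(1)}$ in pseudo-disk graphs and map graphs; and
\item $2^{O(k^{1-1/p}\log^{10}k)}+n^{O(1)}$ in intersection graphs of balls of $\R^p$.
\end{itemize}
Under the Exponential Time Hypothesis the exponent $\alpha$ is optimal, some logarithmic factor is necessary in the general statement, and the condition on the induced family cannot be dropped.
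\end{abstract}

\maketitle

\section{Introduction}

An instance of $K_r$-\cov{} consists of a graph $G$ and an integer $k$, and the question is whether some set of at most $k$ vertices meets all the $r$-cliques of $G$. For $r=2$ and $r=3$ these are \textsc{Vertex Cover} and \textsc{Triangle Hitting}. More generally, for a finite family $\cF$ of graphs, an \emph{$\cF$-cover} of $G$ is a vertex set $S$ such that no induced subgraph of $G-S$ is isomorphic to a member of $\cF$. The problem $\cF$-\cov{} asks for an $\cF$-cover with at most $k$ vertices. In its \emph{weighted} version the vertices have non-negative weights and we want, among these covers, one of minimum weight. Hitting subgraphs that are not necessarily induced is a special case: close $\cF$ under the addition of edges. The resulting family always contains a complete graph.

The Exponential Time Hypothesis (ETH) rules out $2^{o(k)}n^{O(1)}$-time algorithms for $K_r$-\cov{} on general graphs, but such algorithms exist on classes with small separators. Let $\gamma\geq 0$ and $\alpha\in[0,1)$. We say that a class $\cG$ has \emph{property $P(\gamma,\alpha)$} if it is hereditary and there is a constant $c_0$ such that every non-null $G\in\cG$ satisfies
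\[
\tw(G)+1\leq c_0\cdot\omega(G)^\gamma\,|V(G)|^\alpha .
\]
For example, pseudo-disk graphs and map graphs have property $P(1/2,1/2)$. Berthe, Bougeret, Gon\c{c}alves and Raymond proved the following.

\begin{theorem}[\cite{kick}]\label{th:source}
Let $\cG$ have property $P(\gamma,\alpha)$ with $\alpha>0$, and suppose that its $n$-vertex graphs with clique number $\omega$ have $O(\omega^\phi n)$ cliques of order less than $r$. Then $K_r$-\cov{} can be solved on $\cG$ in time
\[
2^{O(k^\eps\log k)}\cdot n^{O(1)}\qquad\text{with}\quad \eps=\frac{\gamma+\alpha(\phi+2)}{\gamma+\alpha(\phi+1)+1}.
\]
\end{theorem}

This exponent is always larger than $\alpha$. On pseudo-disk graphs and map graphs it equals $(r+1)/(r+2)$, which tends to $1$ as $r$ grows, and \cite{kick} asks for the infimum of the possible exponents. Lokshtanov, Panolan, Saurabh, Xue and Zehavi then removed the hypothesis on the number of cliques and treated arbitrary subgraphs, with an exponent that depends on the family.

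\begin{theorem}[\cite{hitting}]\label{th:lpsxz}
For every class $\cG$ with property $P(\gamma,\alpha)$ and every finite family $\cF$ there is a constant $\eps<1$ such that the weighted problem of hitting all the subgraphs isomorphic to members of $\cF$ can be solved on $n$-vertex $m$-edge graphs of $\cG$ in time $2^{O(k^\eps)}\cdot n+O(m)$.
\end{theorem}

Better exponents are known in special cases. \textsc{Triangle Hitting} on disk graphs has exponent $3/4$ (see \cite{an} and the discussion in \cite{kick}). Deletion to bounded treewidth, which includes $K_2$-\cov{} but not $K_3$-\cov{}, has exponent $2/3$ on graphs excluding an induced minor \cite{indminor}. For \textsc{Vertex Cover} one can also combine the $2k$-vertex kernel with clique-based separators, whose weight is $O(\sqrt n)$ in disk graphs and map graphs and $O(n^{2/3}\log n)$ in pseudo-disk graphs (see \cite{cliquesep}). Finally, when the clique number is bounded, unweighted $\cF$-\cov{} has a linear kernel if the members of $\cF$ are connected \cite{akk}.

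\subsection*{Our contribution}
We show that the exponent of $k$ can be taken to be the exponent of $n$ in the treewidth bound, whatever $\gamma$ and $\cF$ are.

\begin{theorem}\label{th:main}
Let $\cG$ have property $P(\gamma,\alpha)$ and let $\cF$ be a finite family of graphs that contains a complete graph. There is a deterministic algorithm solving weighted $\cF$-\cov{} on $\cG$ in time
\[
2^{O(k^{\alpha}\log^{2\gamma+9}k)}+n^{O(1)}.
\]
\end{theorem}

For non-induced subgraphs, the kernel of \cite[Theorem~1.2]{hitting} replaces the term $n^{O(1)}$ by $k^{O(1)}n+O(m)$, so we also retain the linear dependence of Theorem~\ref{th:lpsxz}. Our first application shows that the infimum asked for in \cite{kick} is $1/2$. No geometric representation is needed.

\begin{theorem}\label{th:pseudo}
For every $r\geq2$, $K_r$-\cov{} can be solved in pseudo-disk graphs and in map graphs in time $2^{O(\sqrt k\log^{10}k)}+n^{O(1)}$. Under ETH it cannot be solved in time $2^{o(\sqrt k)}n^{O(1)}$ in either class.
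\end{theorem}

Munaro \cite{munaro} recently proved that if the graphs of bounded clique number in a hereditary class have strongly sublinear treewidth, then the class has property $P(\gamma,\alpha)$ for some $\gamma$ and some $\alpha<1$. We show that the exponent can essentially be preserved. Hence no assumption on the dependence on $\omega$ is needed.

\begin{theorem}\label{th:slices}
Let $\alpha\in[0,1)$ and let $\cG$ be a hereditary class in which, for every $s$, the $K_s$-free graphs have treewidth $O_s(n^\alpha)$. For every $\eps>0$ and every $\cF$ as in Theorem~\ref{th:main}, weighted $\cF$-\cov{} can be solved on $\cG$ in time $2^{O(k^{\alpha+\eps})}+n^{O(1)}$.
\end{theorem}

One would like to strengthen Theorem~\ref{th:main} to a running time of $2^{O(k^\alpha)}n^{O(1)}$, and to all finite families. Both are impossible.

\begin{theorem}\label{th:lower}
Assume ETH and let $\alpha\in(0,1)$.
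\begin{enumerate}
\item\label{e:log} For every $r\geq2$ there is a class with property $P(1-\alpha,\alpha)$ on which $K_r$-\cov{} cannot be solved in time $2^{o(k^\alpha\log^{1-\alpha}k)}n^{O(1)}$.
\item\label{e:noclique} For every non-empty finite family $\cF$ without a complete graph there is a class with property $P(1-\alpha,\alpha)$ on which $\cF$-\cov{} cannot be solved in time $2^{o(n)}$.
\end{enumerate}
\end{theorem}

Item~\eqref{e:noclique} is a quick consequence of a theorem of Komusiewicz \cite{kom}. With Theorem~\ref{th:main}, it determines the families for which Theorem~\ref{th:lpsxz} has an induced analogue, a question raised in \cite{hitting}. The value $\gamma=1-\alpha$ in item~\eqref{e:log} is the exact threshold: below it the clique number is bounded and $K_r$-\cov{} can be solved in time $2^{O(k^\alpha)}n^{O(1)}$ (Proposition~\ref{pr:sparse}). Above the threshold we do not determine the right power of the logarithm.

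\subsection*{Our techniques}
The algorithms of \cite{kick,hitting} branch until the treewidth is small. Their exponents come from balancing the cost of the branching against the remaining treewidth. We never reduce the treewidth. Let $M$ be a greedy cover and $S$ an optimal one. We look for the set $D=S\sd M$ of vertices whose status has to be \emph{flipped}. This set has $O(k)$ vertices. It also has bounded clique number, because each of its vertices lies outside $S$ or outside $M$. A separator, however large, is cheap if it contains few vertices of $D$, since we only need to guess those.

We therefore compute a short list of balanced separators such that every set of size $O(k)$ and bounded clique number has $k^\alpha\log^{O(1)}n$ vertices in one of them. The list comes from a linear program. If this program were infeasible, its dual would let us sample a subgraph with $O(k)$ vertices, polylogarithmic clique number and treewidth well above $k^\alpha$, contradicting property $P(\gamma,\alpha)$. The scheme of containers, duality and path sampling is due to Chudnovsky, E~S and Lokshtanov \cite{cel}, who build on \cite{korchemna} and use it to bound the tree-independence number. Random models of expanders are used in a related way in \cite{munaro}. What we add is a constraint that bounds the \emph{size} of the sample in terms of $k$. Decompositions that meet an unknown pattern in few vertices were previously developed for minor-free graphs \cite{pattern,mpp}.

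A copy of a non-complete graph may cross a separator. To deal with this, we apply the separator theorem to an auxiliary graph whose vertices are balls. After guessing a small set $Y$, this splits the flips into groups that are far apart in $G-Y$. The groups still interact through $Y$, and we record this interaction by counting small connected pieces attached to $Y$. Weak colouring numbers, which are also central in \cite{hitting}, show that only $O(|Y|)$ of these counts are non-zero.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects notation and known tools. The separators are built in Section~\ref{sec:sep} and thickened in Section~\ref{sec:thick}. Section~\ref{sec:count} is about counting pieces, and Section~\ref{sec:algo} contains the algorithm. Applications, lower bounds and open problems are in Sections~\ref{sec:apps}, \ref{sec:lower} and~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

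\subsection*{Running times}
The class $\cG$ and the family $\cF$ are fixed, and hidden constants may depend on them. We assume that $K_r\in\cF$ with $r\geq2$, and we let $d$ be the largest order of a member of $\cF$. The numbers $\alpha$ and $\gamma$ are taken to be rational, $k$ is at least $2$, logarithms are binary, and arithmetic on weights has unit cost.

\subsection*{Graphs}
We write $\|H\|=|V(H)|+|E(H)|$, and $x(X)=\sum_{v\in X}x(v)$ for a real function $x$ on vertices. A vertex set is \emph{connected} (resp.\ \emph{$K_s$-free}) if the subgraph it induces is. Two sets \emph{touch} if they intersect or are joined by an edge. For $A\subseteq V(G)$, a set $Z$ is an \emph{$A$-separator} if every component of $G-Z$ contains at most $\frac{31}{32}|A|$ vertices of $A$.

\begin{lemma}\label{lem:model}
Let $J$ and $H$ be graphs and let $(T_i)_{i\in V(J)}$ be non-empty connected sets of $H$ such that $T_i$ and $T_j$ touch whenever $ij\in E(J)$. If no vertex is in more than $m$ of these sets, then $\tw(J)+1\leq m(\tw(H)+1)$.
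\end{lemma}
\begin{proof}
In a tree decomposition of $H$, replace each bag by the set of those $i$ such that $T_i$ meets it. The result is a tree decomposition of $J$.
\end{proof}

The existence of cubic expanders has the following consequence.

\begin{theorem}[see \cite{gm}]\label{th:expander}
There is $\eta>0$ such that for every integer $q\geq2$ there is a graph $J_q$ with at most $q$ vertices, all of degree $1$, $2$ or $3$, and with $\tw(J_q)+1\geq\eta q$.
\end{theorem}

Given a linear order $\prec$ on the vertices of a graph, $\WR_j[v]$ denotes the set of vertices $u$ such that some $v$--$u$ path of length at most $j$ has $u$ as its smallest vertex. Note that $v\in\WR_j[v]$. Hereditary classes with strongly sublinear treewidth have bounded expansion \cite{dn}, which gives the following.

\begin{theorem}[\cite{dn,zhu,dvorak}]\label{th:wcol}
Consider a hereditary class of graphs with treewidth $O(n^\alpha)$, where $\alpha<1$. For every $j$ there is a constant $c$ such that every graph of the class has an order, computable in polynomial time, with $|\WR_j[v]|\leq c$ for all $v$.
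\end{theorem}

\subsection*{Hypergraphs}
We use the sunflower kernel in the following form. It is obtained by repeatedly discarding one member of a sunflower with $k+2$ petals.

\begin{lemma}[see {\cite[Section~2.6]{book}}]\label{lem:sunflower}
Given $k$ and a family $\mathcal H$ of non-empty sets of size at most $d$, one can compute in polynomial time a subfamily $\mathcal H'$ of size $O(k^d)$ such that every set of size at most $k$ that meets all members of $\mathcal H'$ meets all members of $\mathcal H$.
\end{lemma}

\section{Slipping between the cliques}\label{sec:sep}

We say that a graph $\Gamma$ is \emph{$(c_1,\gamma,\alpha)$-tame} if each of its non-null subgraphs $H$ satisfies
\[
\tw(H)+1\leq c_1\cdot\omega(\Gamma[V(H)])^\gamma\,\|H\|^\alpha .
\]
This holds for the graphs of a class with property $P(\gamma,\alpha)$. We count edges as well as vertices because this weaker condition is easy to verify for the auxiliary graph of Section~\ref{sec:thick}. The goal of this section is the following result.

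\begin{theorem}\label{th:sep}
Fix $c_1,\gamma,s$ and $\alpha<1$. There is an algorithm that, given a $(c_1,\gamma,\alpha)$-tame graph $\Gamma$ on $N$ vertices, a set $A$ of at least two vertices and an integer $k$, runs in time $N^{O(\log N)}$ and returns a list of $O(N)$ $A$-separators with the following property. For every $K_s$-free set $\Phi$ of at most $k$ vertices, some $Z$ in the list satisfies
\[
|Z\cap\Phi|=O(k^\alpha\log^{2\gamma+4}N).
\]
\end{theorem}

There may be exponentially many maximal cliques, so we first pack them into few containers. The construction is a special case of \cite[Lemma~3.1]{cel}.

\begin{lemma}\label{lem:containers}
For $\Gamma$ as in Theorem~\ref{th:sep}, one can compute in time $N^{O(\log N)}$ a family $\cC$ of $N^{O(\log N)}$ vertex sets such that every clique is contained in a member of $\cC$, and $|C\cap\Phi|=O(\log N)$ for every $C\in\cC$ and every $K_s$-free set $\Phi$.
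\end{lemma}
\begin{proof}
Subdividing each edge of $J_q$ once gives a subgraph $H$ of $K_{2q,2q}$ with $\|H\|\leq6q$ and $\tw(H)+1\geq\eta q$. So if $\Gamma$ has an induced $K_{2q,2q}$ then $\eta q\leq c_12^\gamma(6q)^\alpha$. As $\alpha<1$, there is a constant $t\geq2$ such that $\Gamma$ has no induced $K_{t,t}$.

We define a family $\cC(W)$ for $W\subseteq V(\Gamma)$, starting from $\cC(\emptyset)=\{\emptyset\}$. For $W\neq\emptyset$, let $W^+$ be the set of vertices of $W$ with more than $(1-\frac1{2t})|W|$ neighbours in $W$.
\begin{itemize}
\item If $W^+$ contains an independent set $I$ of size $t$, let $Q$ be the set of common neighbours of $I$ in $W$. Then $|Q|>|W|/2$, and $Q$ contains no independent set of size $t$. We let $\cC(W)=\{Q\cup C: C\in\cC(W\setminus Q)\}$.
\item Otherwise $\cC(W)$ consists of $W^+$ and of the sets $\{v\}\cup C$ with $v\in W\setminus W^+$ and $C\in\cC(N(v)\cap W)$.
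\end{itemize}
By induction, every clique in $W$ is contained in a member of $\cC(W)$. Each recursive step multiplies $|W|$ by at most $1-\frac1{2t}$, so the depth is $O(\log N)$. This gives the time and size bounds for $\cC=\cC(V(\Gamma))$. Each member of $\cC$ is a union of $O(\log N)$ sets with no independent set of size $t$. By Ramsey's theorem each of these has $O(1)$ vertices in $\Phi$.
\end{proof}

In the next three lemmas $\Gamma$ is an arbitrary graph on $N$ vertices and $|A|\geq2$. For $\ell\colon V(\Gamma)\to\R_{\geq0}$, let $\dist(u,v)$ be the minimum of $\ell(V(P))$ over the $u$--$v$ paths $P$, or $\infty$ if there is none. In particular $\dist(v,v)=\ell(v)$. We call $\ell$ \emph{spreading} if
\[
\sum_{a\in A}\min\{1,\dist(z,a)\}\geq|A|/4\qquad\text{for every }z\in V(\Gamma).
\]
Such a function can be rounded by ball growing, in the manner of Leighton and Rao \cite{lr}.

\begin{lemma}\label{lem:round}
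Given a spreading function $\ell$, one can compute in polynomial time a list of $O(N)$ $A$-separators such that for every $\Phi\subseteq V(\Gamma)$, some $Z$ in the list satisfies $|Z\cap\Phi|=O(\ell(\Phi)\log N)$.
\end{lemma}
\begin{proof}
As $\ell$ is spreading, at most $7|A|/8$ vertices of $A$ are within distance $1/8$ of any given vertex. Let $\delta=1/(8\lfloor\log N\rfloor+8)$. Start with $Q=\emptyset$ and $R=A$, and repeat the following while $|Q|<|A|/32$. Pick $z\in R$ and let
\[
R_j=\{z\}\cup\{a\in R:\dist(z,a)\leq j\delta\}.
\]
For some $j\in\{0,\dots,\lfloor\log N\rfloor\}$ we have $|R_{j+1}|\leq2|R_j|$. Add $R_j$ to $Q$ and remove $R_{j+1}$ from $R$.

Throughout the process $|A\setminus R|\leq2|Q|$, and by the triangle inequality $Q$ and $R$ are at distance more than $\delta$. Each removed set has at most $7|A|/8$ vertices, since it is either $\{z\}$ or lies within distance $1/8$ of $z$. So at the end $|Q|\geq|A|/32$ and $|R|\geq|A|-|A|/16-7|A|/8=|A|/16$.

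Let $g(v)=\min_{a\in Q}\dist(a,v)$. For $\theta\in[0,\delta]$ let
\[
Z_\theta=\{v: g(v)-\ell(v)\leq\theta<g(v)\}.
\]
On any path from $Q$ to $R$, the first vertex $v$ with $g(v)>\theta$ is in $Z_\theta$. So every component of $\Gamma-Z_\theta$ avoids $Q$ or $R$, and $Z_\theta$ is an $A$-separator. There are $O(N)$ distinct sets $Z_\theta$, and they form our list. For uniformly random $\theta$ we have $\E|Z_\theta\cap\Phi|\leq\ell(\Phi)/\delta$.
\end{proof}

A \emph{spider} $\sigma$ consists of a vertex $z$, a set $A_\sigma\subseteq A$ with $|A_\sigma|\geq3|A|/4$, and an induced $z$--$a$ path, called a \emph{leg}, for every $a\in A_\sigma$. Its \emph{load} $\lambda_\sigma(v)$ is the number of legs containing $v$, divided by $|A|$.

\begin{lemma}\label{lem:dual}
Given rational functions $\ell_1,\dots,\ell_p\colon V(\Gamma)\to\R_{\geq0}$, one can find in polynomial time a spreading convex combination of them, if there is one. If there is none, then there is a probability distribution on spiders whose expected load $x$ satisfies $\sum_v\ell_i(v)x(v)\leq1/4$ for every $i$.
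\end{lemma}
\begin{proof}
A function $\ell$ is spreading if and only if there are reals $\delta_{z,v}\leq1$ such that $\delta_{z,z}\leq\ell(z)$ and $\sum_{a\in A}\delta_{z,a}\geq|A|/4$ for all $z$, and $\delta_{z,v}\leq\delta_{z,u}+\ell(v)$ for all $z$ and all adjacent $u,v$. So the first task is a linear program.

Suppose that $\ell$ is not spreading, as witnessed by $z$. More than $3|A|/4$ vertices $a\in A$ satisfy $\dist(z,a)<1$. Shortest paths to these vertices can be chosen induced, and they form a spider $\sigma$ with $\sum_v\ell(v)\lambda_\sigma(v)<1/4$. There are finitely many spiders, so the second statement follows from the minimax theorem.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $x$ be the expected load of a distribution on spiders and let $q\geq2$. There are random subgraphs $(H_e)_{e\in E(J_q)}$ of $\Gamma$, each the union of two induced paths, such that:
\begin{enumerate}
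\item\label{e:exp} $\E|V(H_e)\cap C|\leq4x(C)$ for every $e$ and every $C\subseteq V(\Gamma)$;
\item\label{e:ind} the subgraphs indexed by any matching of $J_q$ are mutually independent; and
\item\label{e:tw} if no clique of $\Gamma$ meets more than $m$ of the $H_e$, then $H=\bigcup_eH_e$ satisfies $\omega(\Gamma[V(H)])\leq4m$ and $\tw(H)+1\geq\eta q/(2m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw independent spiders $\sigma_i$ for $i\in V(J_q)$. For each edge $e=ij$, independently draw a uniform vertex $a_e$ of $A_{\sigma_i}\cap A_{\sigma_j}$, and let $H_e$ be the union of the legs of $\sigma_i$ and $\sigma_j$ that lead to $a_e$. Item~\eqref{e:ind} is clear. As $|A_{\sigma_i}\cap A_{\sigma_j}|\geq|A|/2$, given the spiders, the chosen leg of $\sigma_i$ has at most $2\lambda_{\sigma_i}(C)$ vertices in $C$ in expectation. This proves item~\eqref{e:exp}.

A clique has at most two vertices on an induced path, which gives the first bound of item~\eqref{e:tw}. For the second, let $T_i$ be the vertex set of the chosen legs of $\sigma_i$. It is connected in $H$, and it intersects $T_j$ for every $ij\in E(J_q)$. Every vertex is in at most $2m$ of these sets, so Lemma~\ref{lem:model} applies.
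\end{proof}

Note that $J_q$ has at most $3q/2$ edges, and that they can be greedily partitioned into five matchings.

\begin{proof}[Proof of Theorem~\ref{th:sep}]
We may assume $k\leq N$. Let $\cC$ be given by Lemma~\ref{lem:containers}, and let $m=O(\log^2N)$ satisfy $m!>10|\cC|$. Choose an integer $f\geq2$ with $f=O(k^\alpha\log^{2\gamma+2}N)$ and
\begin{equation}\label{eq:f}
\frac{\eta f}{10m}>c_1(20m)^\gamma(9k)^\alpha .
\end{equation}
We apply Lemma~\ref{lem:dual} to the constant function $f/k$ and to the functions $f\cdot\mathbf 1_C$ for $C\in\cC$.

Suppose that no convex combination is spreading. We get an expected load $x$ with $x(V(\Gamma))\leq k/(4f)$ and $x(C)\leq1/(4f)$ for all $C\in\cC$. Apply Lemma~\ref{lem:sample} with $q=f$. The expectation of $\sum_e|V(H_e)|$ is at most $3k/2$. So with probability at least $1/2$ this sum is at most $3k$, and then $\|H\|\leq9k$.

A given $H_e$ meets a given $C\in\cC$ with probability at most $1/f$. So, within one of the five matchings, the probability that at least $m$ of the $H_e$ meet $C$ is at most $\binom fmf^{-m}\leq1/m!$. By the union bound, with probability more than $1/2$ no member of $\cC$, and thus no clique, meets more than $5m$ of the $H_e$.

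Hence some outcome has $\|H\|\leq9k$, $\omega(\Gamma[V(H)])\leq20m$ and $\tw(H)+1\geq\eta f/(10m)$. By \eqref{eq:f} this contradicts the tameness of $\Gamma$.

So we find a spreading convex combination $\ell$, in time $N^{O(\log N)}$. If $\Phi$ is $K_s$-free and $|\Phi|\leq k$, then each of the combined functions sums to $O(f\log N)$ over $\Phi$, and therefore so does $\ell$. We conclude with Lemma~\ref{lem:round}.
\end{proof}

\section{Thickening the separators}\label{sec:thick}

Here and in the next section we fix a graph $G\in\cG$ with vertex set $V$ and $n\geq2$ vertices, where $\cG$ has property $P(\gamma,\alpha)$. We also fix a $K_r$-free set $B\subseteq V$ and a set $D\subseteq V$ such that
\begin{equation}\label{eq:D}
|D|\leq(d+1)k\qquad\text{and}\qquad\omega(G[B\cup D])\leq2r-2 .
\end{equation}
Our algorithms know $B$ but not $D$. By Theorem~\ref{th:wcol} there is a constant $c$, depending only on $\cG$ and $\cF$, and an order $\prec$ of $G[B\cup D]$ with $|\WR_{2d+1}[v]|\leq c$ for all $v$. The sets $\WR_j$ below refer to this ordered graph. The order is used in the analysis only.

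For $v\in V$ and $L\subseteq V$, let $\Ball_L(v)$ be the set of vertices on paths of length at most $d$ that start at $v$ and have all their other vertices in $B\setminus L$. A \emph{zone} is a set of the form $\{v\}$, or $\Ball_L(v)$ with $|L|\leq c$. For each zone we fix one such $v$ and call it the \emph{centre}. Let $\Gamma$ be the graph whose vertices are the zones, two zones being adjacent if they touch in $G$. It has $n^{O(1)}$ vertices and can be built in polynomial time.

\begin{lemma}\label{lem:tame}
The graph $\Gamma$ is $(c_1,\gamma+1,\alpha)$-tame for a constant $c_1$.
\end{lemma}
\begin{proof}
Let $H$ be a subgraph of $\Gamma$ and let $\omega=\omega(\Gamma[V(H)])$. For each edge $XX'$ of $H$, choose equal or adjacent vertices in $X$ and $X'$. Join each of them to the centre of its zone by a path of length at most $d$ inside that zone. Let $T_X$ consist of the centre of $X$ and the paths chosen in $X$, and let $U=\bigcup_XT_X$. Then $|U|\leq2d\|H\|$.

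A clique of $G[U]$ has at most $r-1$ vertices in $B$. Its other vertices are centres of distinct, pairwise adjacent zones of $H$. So $\omega(G[U])\leq r-1+\omega\leq r\omega$. Moreover every vertex is in at most $\omega$ of the sets $T_X$. By Lemma~\ref{lem:model},
\[
\tw(H)+1\leq\omega\cdot c_0(r\omega)^\gamma(2d\|H\|)^\alpha.\qedhere
\]
\end{proof}

Let $Y\subseteq V$. Disjoint sets $A_1,\dots,A_p\subseteq V\setminus Y$ are \emph{$Y$-separated} if every connected subset of $(B\cup A_1\cup\dots\cup A_p)\setminus Y$ with at most $d$ vertices meets at most one of them.

\begin{lemma}\label{lem:split}
There is an integer $b=O(k^\alpha\log^{2\gamma+6}n)$ and an algorithm $\Split(A,Y)$ that, given $A,Y\subseteq V$ with $|A|\geq2$, runs in time $n^{O(\log n)}$ and returns a list of $n^{O(1)}$ tuples such that:
\begin{enumerate}
\item\label{e:shape} each tuple $(A_1,\dots,A_p)$ consists of non-empty $Y$-separated subsets of $A\setminus Y$, each of size at most $\frac{31}{32}|A|$; and
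\item\label{e:good} for every $A$ there is a set $Y_A\subseteq B\cup D$ with $|Y_A|\leq b$ such that, whenever $Y\supseteq Y_A$, some tuple of $\Split(A,Y)$ satisfies $(D\cap A)\setminus Y\subseteq A_1\cup\dots\cup A_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{th:sep} to $\Gamma$ and the set $\{\{v\}:v\in A\}$, with $s=c+2r-1$ and with $(c+1)(d+1)k$ in place of $k$. The resulting list does not depend on $Y$. Each separator $Z$ in it yields one tuple, as follows. Let $\Gamma_1,\Gamma_2,\dots$ be the components of $\Gamma-Z$, and let $V_i$ be the union of the zones of $\Gamma_i$. No two of the sets $V_i$ touch. The tuple consists of the non-empty sets among
\[
A_i=\{v\in A\setminus Y:\ \{v\}\in V(\Gamma_i)\text{ and }\Ball_Y(v)\subseteq V_i\}.
\]

We first prove item~\eqref{e:shape}. The size bound holds by the choice of $Z$. Suppose that a connected set $X\subseteq(B\cup\bigcup_iA_i)\setminus Y$ with $|X|\leq d$ meets two of the $A_i$. Take a shortest path of $G[X]$ joining two of them, say from $u\in A_i$ to $v\in A_j$. Its interior lies in $B\setminus Y$. So the predecessor of $v$ is in $\Ball_Y(u)\subseteq V_i$, while $v\in V_j$. This is a contradiction.

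We now prove item~\eqref{e:good}. Let $U=\bigcup_{v\in D}\WR_d[v]$, and for $u\in U$ consider the zone $X_u=\Ball_{\WR_d[u]}(u)$. If a path of length at most $d$ from $u$ in $G[B\cup D]$ contains a vertex smaller than $u$, then the first such vertex is in $\WR_d[u]$. Hence $X_u$ is the set of vertices on paths of length at most $d$ from $u$ whose other vertices are in $B$ and larger than $u$. In particular $\min X_u=u$. Let
\[
\Phi=\{X_u:u\in U\}\cup\{\{v\}:v\in D\}.
\]
Then $|\Phi|\leq(c+1)|D|$. If $u\prec u'$ and $X_u$ touches $X_{u'}$, then $u\in\WR_{2d+1}[u']$. So a clique of $\Gamma[\Phi]$ contains at most $c$ zones of the first kind, and by \eqref{eq:D} at most $2r-2$ of the second. Thus $\Phi$ is $K_s$-free. By Theorem~\ref{th:sep} and Lemma~\ref{lem:tame}, some $Z$ in the list has $|Z\cap\Phi|\leq b$, for a suitable $b$ of the announced order. We set $Y_A=\{\min X:X\in Z\cap\Phi\}$.

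Let $Y\supseteq Y_A$ and $v\in(D\cap A)\setminus Y$. The zone $\{v\}$ is not in $Z$, so it belongs to some $\Gamma_i$. Let $P$ be a path of length at most $d$ from $v$ with its other vertices in $B\setminus Y$, and let $u$ be its smallest vertex. Then $u\in U\setminus Y$, so $X_u\notin Z$. The zone $X_u$ contains $V(P)\setminus\{v\}$ and touches $\{v\}$, so it also belongs to $\Gamma_i$. Hence $V(P)\subseteq V_i$. This shows that $\Ball_Y(v)\subseteq V_i$, that is, $v\in A_i$.
\end{proof}

\section{Counting pieces}\label{sec:count}

Consider any ordered graph with $|\WR_{2d}[v]|\leq c$ for all $v$. We call a vertex set $Y$ \emph{closed} if every vertex outside $Y$ belongs to $\WR_d[y]$ for at most $2c$ vertices $y\in Y$. The following is a variant of the closure lemma of Drange et al.~\cite{drange}.

\begin{lemma}\label{lem:closure}
Every set $Y$ has a unique smallest closed superset $\cl(Y)$, and $|\cl(Y)|\leq2|Y|$. If $Y$ is closed, then there is a family $\cL$ of at most $(c+1)|Y|+1$ subsets of $Y$, each of size at most $3c$, with the following property. For every connected set $X$ disjoint from $Y$ with $|X|\leq d$, the set $N(X)\cap Y$ is contained in a member of $\cL$.
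\end{lemma}
\begin{proof}
Add to $Y$, one at a time, vertices that violate the condition. Each of them belongs to every closed superset of $Y$, so the final set $Y'$ is the smallest one. Counting the pairs $(u,y)$ with $y\in Y'$ and $u\in\WR_d[y]$ gives $2c|Y'\setminus Y|\leq c|Y'|$, whence $|Y'|\leq2|Y|$.

Now let $Y$ be closed. For $u\notin Y$ let $L_u=\{y\in Y:y\in\WR_d[u]\text{ or }u\in\WR_d[y]\}$, so that $|L_u|\leq3c$. Let $\cL$ consist of the empty set, the sets $L_u$ for $u\in\bigcup_{y\in Y}\WR_d[y]\setminus Y$, and the sets $\WR_{2d}[y]\cap Y$ for $y\in Y$.

Given $X$, let $u=\min X$. Every $y\in N(X)\cap Y$ is joined to $u$ by a path of length at most $d$ in $X\cup\{y\}$, and the smallest vertex of this path is $u$ or $y$. So $N(X)\cap Y\subseteq L_u$. If $L_u\notin\cL$, then $\emptyset\neq L_u\subseteq\WR_d[u]$. In that case, concatenating paths through $u$ shows that $L_u\subseteq\WR_{2d}[y]$ for $y=\max L_u$.
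\end{proof}

We return to the setting of Section~\ref{sec:thick}, where closed sets are taken in $G[B\cup D]$. Let $Y\subseteq V$, and colour every $v\in V\setminus Y$ with the set $N(v)\cap Y$. The \emph{$Y$-type} of a non-empty set $X\subseteq V\setminus Y$ with $|X|\leq d$ is the isomorphism class of the coloured graph $G[X]$. For $R\subseteq V\setminus Y$ let
\[
W_Y(R)=(B\setminus Y)\sd R .
\]
The \emph{profile} $\pi_Y(R)$ is the vector that gives, for every \emph{connected} $Y$-type, the number of subsets of $W_Y(R)$ of that type. Item~\eqref{e:whitney} below rests on a counting argument that goes back to Whitney \cite{whitney}.

\begin{lemma}\label{lem:profile}
Profiles have the following properties.
\begin{enumerate}
\item\label{e:add} If $A_1,\dots,A_p$ are $Y$-separated and $R_i\subseteq A_i$ for all $i$, then
\[
\pi_Y(R_1\cup\dots\cup R_p)-\pi_Y(\emptyset)=\sum_{i=1}^p\big(\pi_Y(R_i)-\pi_Y(\emptyset)\big).
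\]
\item\label{e:whitney} Let $Y\subseteq Y'$ and $R_0\subseteq Y'\setminus Y$. If $R,R'\subseteq V\setminus Y'$ satisfy $\pi_{Y'}(R)=\pi_{Y'}(R')$, then $W_Y(R_0\cup R)$ and $W_Y(R_0\cup R')$ have the same number of subsets of each $Y$-type, connected or not.
\item\label{e:small} There is a constant $\kappa$ such that if $Y\subseteq B\cup D$ is closed and $R\subseteq D\setminus Y$, then $\pi_Y(R)$ has at most $\kappa(|Y|+1)$ non-zero entries.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~\eqref{e:add}, let $X\subseteq V\setminus Y$ be connected with $|X|\leq d$. If $X\not\subseteq B\cup\bigcup_iA_i$, then it is counted in no term. Otherwise it meets at most one $A_i$. Whether $X\subseteq W_Y(R)$ depends only on $R\cap X$, so $X$ contributes equally to both sides.

For item~\eqref{e:whitney}, write $\#\tau$ for the number of subsets of $Y'$-type $\tau$ in a given set $W$. Let $\tau$ have components $\tau_1,\dots,\tau_m$. Count the tuples $(X_1,\dots,X_m)$ of subsets of $W$ in which $X_i$ has type $\tau_i$, according to the type of their union. This gives
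\[
\prod_{i=1}^m\#\tau_i=\sum_{\tau'}a_{\tau'}\cdot\#\tau',
\]
where the coefficients do not depend on $W$, and $a_\tau>0$. If the union has $m$ components then these are the $X_i$, and it has type $\tau$. So every other type in the sum has fewer than $m$ components. By induction on $m$, the connected counts determine all the counts. Thus $W_{Y'}(R)$ and $W_{Y'}(R')$ have the same number of subsets of each $Y'$-type.

The sets $W_Y(R_0\cup R)$ and $W_Y(R_0\cup R')$ are obtained from these two by adding the same set $T=(B\cap(Y'\setminus Y))\sd R_0\subseteq Y'\setminus Y$. For $X\subseteq V\setminus Y'$ and $T'\subseteq T$, the $Y$-type of $X\cup T'$ is determined by $T'$ and the $Y'$-type of $X$. The statement follows.

For item~\eqref{e:small}, note that $W_Y(R)\subseteq(B\cup D)\setminus Y$. By Lemma~\ref{lem:closure}, all the colours of a connected type occurring there are subsets of a single member of $\cL$. Each member of $\cL$ accounts for $O(1)$ types.
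\end{proof}

\section{Flip the cover}\label{sec:algo}

We now have all the ingredients of the algorithm.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $w$ be the weight function. Apply Lemma~\ref{lem:sunflower} to the vertex sets of the induced copies of members of $\cF$, and restrict $G$ to the union of the retained sets. Every cover of size at most $k$ of the new graph is a cover of the old one, and every cover of the old graph restricts to a cover of the new one. So after $n^{O(1)}$ steps we may assume that $2\leq n\leq k^{O(1)}$.

Greedily compute a maximal packing of disjoint induced copies of members of $\cF$. If it has more than $k$ copies, there is no solution. Otherwise its vertex set $M$ is a cover with $|M|\leq dk$, and $B=V\setminus M$ is $K_r$-free.

The algorithm will only output a set after checking that it is a cover of size at most $k$. So we may assume that there is an optimal solution $S$. Let $D=S\sd M$. Since $B\cup D$ is contained in the union of the $K_r$-free sets $B$ and $V\setminus S$, condition \eqref{eq:D} holds. For $R\subseteq V$ let $\cost(R)=w(R\cap B)-w(R\setminus B)$. This function is additive on disjoint sets, and $w(M\sd R)=w(M)+\cost(R)$.

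Let $b$ be as in Lemma~\ref{lem:split}, let $h=\lceil\log_{32/31}n\rceil$, and let $y=2bh$. Given a family of subsets of $V\setminus Y$, the operation $\Trim_Y$ discards the sets whose profile $\pi_Y$ has more than $\kappa(y+1)$ non-zero entries, and keeps one set of minimum cost for each remaining profile. At most $n^{O(1)}$ types occur in $G-Y$, and each entry of a profile is at most $n^d$. So a trimmed family has $n^{O(y)}$ members.

For disjoint $A,Y\subseteq V$ with $|Y|\leq y$, the procedure $\Solve(A,Y)$ returns a family of subsets of $A$, as follows.
\begin{enumerate}
\item If $|A|\leq1$, return all the subsets of $A$.
\item\label{e:loop} For every $Y'\supseteq Y$ with $|Y'|\leq y$, every $R_0\subseteq A\cap Y'$ and every tuple $(A_1,\dots,A_p)$ of $\Split(A,Y')$:
\begin{enumerate}
\item let $\cE_0=\{\emptyset\}$ and, for $i=1,\dots,p$, compute
\[
\cE_i=\Trim_{Y'}\big(\{R\cup R':R\in\cE_{i-1},\ R'\in\Solve(A_i,Y')\}\big);
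\]
\item record $R_0\cup R$ for every $R\in\cE_p$.
\end{enumerate}
\item Apply $\Trim_Y$ to the recorded sets and return the result.
\end{enumerate}
We output a lightest cover of size at most $k$ among the sets $M\sd R$ with $R\in\Solve(V,\emptyset)$.

Call $R$ a \emph{$Y$-substitute} for a set $D'\subseteq D\setminus Y$ if $\pi_Y(R)=\pi_Y(D')$ and $\cost(R)\leq\cost(D')$. Suppose that $Y\subseteq B\cup D$ is closed and $|Y|\leq y$. By Lemma~\ref{lem:profile}\eqref{e:small}, a family that contains a $Y$-substitute for $D'$ still contains one after $\Trim_Y$ is applied.

\begin{claim}\label{cl:correct}
Let $0\leq j\leq h$ and $Y=\cl(Y^*)$, where $Y^*\subseteq B\cup D$ and $|Y^*|\leq jb$. If $A\subseteq V\setminus Y$ and $|A|\leq(31/32)^jn$, then $\Solve(A,Y)$ contains a $Y$-substitute for $D\cap A$.
\end{claim}
\begin{proof}
We use induction on $|A|$. The case $|A|\leq1$ is clear, so let $|A|\geq2$, which implies $j<h$. Let $Y_A$ be as in Lemma~\ref{lem:split} and let $Y'=\cl(Y^*\cup Y_A)$. By Lemma~\ref{lem:closure}, $Y'\supseteq Y$ and $|Y'|\leq2(j+1)b\leq y$. Consider the iteration of step~\eqref{e:loop} with this $Y'$, with $R_0=D\cap A\cap Y'$, and with a tuple whose union contains $(D\cap A)\setminus Y'$.

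By the induction hypothesis for $j+1$, each $\Solve(A_i,Y')$ contains a $Y'$-substitute for $D\cap A_i$. The members of $\cE_i$ are subsets of $A_1\cup\dots\cup A_i$. So Lemma~\ref{lem:profile}\eqref{e:add} and the remark on trimming show, successively for $i=0,\dots,p$, that $\cE_i$ contains a $Y'$-substitute for $D\cap(A_1\cup\dots\cup A_i)$. In particular $\cE_p$ contains a $Y'$-substitute $R$ for $(D\cap A)\setminus Y'$. By Lemma~\ref{lem:profile}\eqref{e:whitney}, the recorded set $R_0\cup R$ is a $Y$-substitute for $D\cap A$. The last trimming keeps such a set.
\end{proof}

For $j=0$, the claim gives an $\emptyset$-substitute $R\in\Solve(V,\emptyset)$ for $D$. We have $W_\emptyset(D)=V\setminus S$ and $W_\emptyset(R)=V\setminus(M\sd R)$. By Lemma~\ref{lem:profile}\eqref{e:whitney}, the graphs $G-S$ and $G-(M\sd R)$ contain the same number of induced copies of every graph on at most $d$ vertices, including $K_1$. So $M\sd R$ is a cover of size $|S|$ and of weight at most $w(S)$. The algorithm is therefore correct.

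It remains to bound the running time. Each call makes $n^{O(y)}$ recursive calls and spends $n^{O(y)}$ further steps, as $y\geq\log n$. The recursion has depth at most $h$. The total is
\[
n^{O(hy)}=2^{O(b\log^3n)}=2^{O(k^\alpha\log^{2\gamma+9}k)},
\]
since $n\leq k^{O(1)}$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Geometric intersection graphs}
We rely on the following treewidth bounds.\footnote{The bounds for subclasses of string graphs use the $O(\sqrt m)$ separator theorem for $m$-edge string graphs stated by Lee \cite{lee}. A gap in its original proof was repaired in \cite{drsw}.}

\begin{theorem}[see {\cite[Section~6]{kick}}]\label{th:classes}
Pseudo-disk graphs and map graphs have property $P(1/2,1/2)$. For fixed $t$ and $H$, the $K_{t,t}$-subgraph-free string graphs and the $H$-minor-free graphs have property $P(0,1/2)$.
\end{theorem}

\begin{theorem}[from \cite{mttv}]
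For $p\geq2$, the intersection graphs of balls of $\R^p$ have property $P(1/p,1-1/p)$.
\end{theorem}

With Theorem~\ref{th:main}, these give the running times in the abstract and in Theorem~\ref{th:pseudo}. They hold for the weighted problem and for every finite $\cF$ that contains a complete graph.

\subsection{Bounded clique number}
If $\cG$ has property $P(\gamma,\alpha)$ with $\gamma<1-\alpha$, then its clique number is bounded, because $K_\omega\in\cG$ implies $\omega\leq c_0\omega^{\gamma+\alpha}$. Adding a large complete graph to $\cF$ then changes nothing, so Theorem~\ref{th:main} applies to every finite family. In particular, weighted $\cF$-\cov{} can be solved in time $2^{O(\sqrt k\log^9k)}+n^{O(1)}$ in $H$-minor-free graphs and in $K_{t,t}$-subgraph-free string graphs.

For unweighted $K_r$-\cov{} the logarithms disappear. This is essentially a consequence of the linear kernels of Ahn, Kim and Kwon \cite{akk}, and we do not claim it as new. We give a short proof to show that the threshold in Theorem~\ref{th:lower}\eqref{e:log} is exact.

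\begin{proposition}\label{pr:sparse}
If $\cG$ has property $P(\gamma,\alpha)$ with $\gamma<1-\alpha$, then $K_r$-\cov{} can be solved on $\cG$ in time $2^{O(k^\alpha)}n^{O(1)}$.
\end{proposition}
\begin{proof}
Let $d=r$ and order all of $G$ using Theorem~\ref{th:wcol}. Compute a greedy cover $M$, which we may assume has at most $rk$ vertices. Compute $Y=\cl(M)$ and the family $\cL$ as in the proof of Lemma~\ref{lem:closure}. For $L\in\cL$ let $V_L=\{v\notin Y:N(v)\cap Y\subseteq L\}$. Every $r$-clique is contained in $Y$ or in some $L\cup V_L$. For each $L$, apply Lemma~\ref{lem:sunflower} with parameter $6c$ to the $r$-cliques in $L\cup V_L$. Let $G'$ be induced by $Y$ and the retained cliques, so that $G'$ has $O(k)$ vertices.

Let $S$ be a minimum cover of $G'$. An $r$-clique that meets $V_L$ also meets $M$, hence $L$. So $(S\setminus V_L)\cup L$ is a cover of $G'$, and $|S\cap V_L|\leq|L|$. Thus $|S\cap(L\cup V_L)|\leq6c$, and $S$ meets all the $r$-cliques in $L\cup V_L$. Therefore $S$ is a minimum cover of $G$. As $\tw(G')=O(k^\alpha)$ and every clique lies in a bag, we can find $S$ by the usual dynamic programming on an approximate tree decomposition.
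\end{proof}

\subsection{Arbitrary dependence on the clique number}
To prove Theorem~\ref{th:slices} we need one more external result.

\begin{theorem}[\cite{gh,dm}, see also \cite{munaro}]\label{th:gh}
If the degeneracy in a hereditary class is bounded by a function of the clique number, then it is bounded by a polynomial in the clique number.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:slices}]
By Theorem~\ref{th:main}, it is enough to show that for every small $\eps>0$ the class $\cG$ has property $P(\gamma,\alpha+2\eps)$ for some $\gamma$. Let $m=\lceil2/\eps\rceil$ and let $G\in\cG$ have $n>5m$ vertices. By Theorems~\ref{th:wcol} and~\ref{th:gh}, $G$ is $(\Delta-1)$-degenerate for some $\Delta=O(\omega(G)^\gamma)$, where $\gamma$ depends only on $\cG$. Let $q=\lceil Kn^\alpha\rceil$ for a large constant $K$, and let $f=\lceil q\Delta n^\eps\rceil$. Fix $A\subseteq V(G)$ with $|A|\geq2$, and apply Lemma~\ref{lem:dual} to $G$ and the functions $f\cdot\mathbf 1_{\{v\}}$ for $v\in V(G)$.

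Suppose that no convex combination is spreading. Lemma~\ref{lem:sample} gives subgraphs $H_e$, each of which contains any given vertex with probability at most $1/f$. By degeneracy there are at most $mn\Delta^{m-1}$ sequences $(v_1,\dots,v_m)$ of pairwise equal or adjacent vertices. So the probability that some clique meets $m$ of the $H_e$ indexed by one of the five matchings is at most
\[
5\cdot mn\Delta^{m-1}\cdot(q/f)^m\leq5mn^{1-\eps m}\leq5m/n<1 .
\]
Hence $G$ has an induced subgraph with clique number at most $20m$ and treewidth at least $\eta q/(10m)-1$. For $K$ large this contradicts the hypothesis on $\cG$.

So there is a spreading $\ell$ with $\ell(V(G))=f$. By Lemma~\ref{lem:round} with $\Phi=V(G)$, there is an $A$-separator of size $O(f\log n)$. This holds for every $A$, so the standard recursive construction of a tree decomposition (see \cite[Section~7.6]{book}) gives $\tw(G)=O(f\log n)=O(\omega(G)^\gamma n^{\alpha+2\eps})$.
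\end{proof}

\section{Lower bounds}\label{sec:lower}

Given a graph $G$ and $r\geq2$, let $G^+$ be obtained by adding, for every edge $uv$, a set of $r-2$ new vertices that forms an $r$-clique with $u$ and $v$. Every $r$-clique of $G^+$ contains an edge of $G$, and in a $K_r$-cover a new vertex can be traded for an end of its edge. So the minimum size of a $K_r$-cover of $G^+$ equals that of a vertex cover of $G$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:pseudo}]
Under ETH, \textsc{Vertex Cover} has no $2^{o(\sqrt n)}$-time algorithm on planar graphs (see \cite[Chapter~14]{book}). By Koebe's theorem a planar graph $G$ is the contact graph of a set of disks. Adding $r-2$ tiny disks around each tangency point shows that $G^+$ is a disk graph. Adding instead $r-2$ thin interior-disjoint regions that meet at this point shows that it is a map graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
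We start with item~\eqref{e:log}. Under ETH, $3$-colourability of a graph $J$ cannot be decided in time $2^{o(m)}$, where $m=\|J\|$ \cite{ipz}. Let
\[
\beta=\frac{1-\alpha}{\alpha},\qquad p=\Big\lceil\frac\beta4\log_3m\Big\rceil,\qquad g=\lceil m/p\rceil,\qquad s=\lceil g^\beta\rceil .
\]
Partition $V(J)$ into $g$ possibly empty groups of size at most $p$. We build a graph $G$ as follows.
\begin{itemize}
\item For each group, create a clique whose vertices are the maps from this group to $\{1,2,3\}$.
\item For each edge $uv$ of $J$ and each colour $a$, create a path on $2s$ vertices, called a \emph{wire}. Join its first vertex to all the maps that send $u$ to $a$, and its last vertex to all the maps that send $v$ to $a$.
\end{itemize}
An independent set has at most one vertex in each of the $g$ cliques and at most $s$ vertices in each wire. It can take $s$ vertices of a wire while avoiding either prescribed end, but not while avoiding both. So $G$ has an independent set of size $g+3s|E(J)|$ if and only if $J$ is $3$-colourable. Equivalently, $J$ is $3$-colourable if and only if $G^+$ has a $K_r$-cover of size
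\[
k=|V(G)|-g-3s|E(J)| .
\]
As $3^p=O(s)$, we have $k=O(ms)=O(m^{1/\alpha}/\log^\beta m)$. Hence $k^\alpha\log^{1-\alpha}k=O(m)$. The graph $G^+$ has polynomial size, so an algorithm as in the statement would contradict ETH.

It remains to check that the induced subgraphs of the graphs $G^+$ form a class with property $P(1-\alpha,\alpha)$. Let $G'$ be an induced subgraph of $G$ with $n$ vertices and clique number $\omega$. It contains at most $n/g^\beta$ entire wires, and deleting one vertex from each of them leaves a chordal graph. So $\tw(G')+1\leq\omega+n/g^\beta$. On the other hand, deleting the at most $g\omega$ maps leaves disjoint paths, so $\tw(G')+1\leq g\omega+2$. Therefore
\[
\tw(G')+1\leq\omega+2+(n/g^\beta)^\alpha(g\omega)^{1-\alpha}=\omega+2+\omega^{1-\alpha}n^\alpha\leq4\omega^{1-\alpha}n^\alpha .
\]
The new vertices of $G^+$ are simplicial, so the bound $4\omega^{1-\alpha}n^\alpha$ also holds for the induced subgraphs of $G^+$.

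We turn to item~\eqref{e:noclique}. Komusiewicz \cite[Corollary~1]{kom} proved the following. If a hereditary class $\Pi$ contains all edgeless graphs but not all graphs, then there is a constant $\Delta$ such that, under ETH, vertex deletion to $\Pi$ cannot be solved in time $2^{o(n)}$ on graphs of maximum degree at most $\Delta$.

Let $\Pi$ be the class of graphs whose complement has no induced subgraph in $\cF$. As $\cF$ is non-empty and contains no complete graph, the result applies. So $\cF$-\cov{} has no $2^{o(n)}$-time algorithm on the hereditary class of complements of graphs of maximum degree at most $\Delta$. These graphs satisfy $n\leq(\Delta+1)\omega$, and hence $\tw+1\leq n\leq(\Delta+1)\omega^{1-\alpha}n^\alpha$.
\end{proof}

\section{Open problems}\label{sec:open}

For $\gamma\geq1-\alpha$, the best power of $\log k$ that can appear in Theorem~\ref{th:main} lies between $1-\alpha$ and $2\gamma+9$. We have not tried to optimize the upper bound, and we do not know whether it has to grow with $\gamma$.

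The graphs used for Theorem~\ref{th:lower}\eqref{e:log} are not designed to be geometric. It therefore remains open whether $K_r$-\cov{} can be solved in time $2^{O(\sqrt k)}n^{O(1)}$ in pseudo-disk graphs or, for $r\geq3$, even in disk graphs.

Finally, Theorem~\ref{th:sep} applies to any unknown set of small size and bounded clique number, so it may be useful for infinite families as well. Can it lower the exponent $2/3$ obtained in \cite{indminor} for \textsc{Feedback Vertex Set} to $1/2$ in pseudo-disk graphs?

\end{document}
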